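\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\Lat}{\operatorname{Lat}_{\mathcal M}\mathfrak A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Subdiagonal algebras with reflexive analytic Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra. For a class containing all finite and all type 1 subdiagonal algebras, we give a necessary and sufficient condition for the right analytic Toeplitz algebra of $\A$ to be reflexive. A type 1 subdiagonal algebra of any multiplicity has a hereditarily reflexive Toeplitz algebra on $H^p$ for $1\le p<\infty$. So does the analytic algebra of any flow preserving a faithful normal tracial state. Reflexivity can fail for other finite subdiagonal algebras and for other flows. The main tool is a noncommutative Douglas--Rudin theorem. We also obtain distance estimates on $H^2$.\\
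{\bf Keywords.} von Neumann algebra, subdiagonal algebra, noncommutative Hardy space, inner operator, reflexivity, hyperreflexivity
\end{abstract}
\maketitle

\section{Introduction}

Sarason \cite{sar} showed that the analytic Toeplitz algebra on $H^2(\mathbb T)$, and each of its unital weakly closed subalgebras, is determined by its invariant subspaces. Davidson \cite{dav} strengthened this to a distance estimate. Peligrad \cite{pel} carried Sarason's theorem to the $H^p$ spaces of finite crossed products, and there are related results for semicrossed products, Hardy algebras of correspondences and graph algebras (cf. \cite{kak,hel,jp}). For Arveson's subdiagonal algebras, Ji \cite[Theorem 4.3]{ji} proved hereditary reflexivity on $H^p$, $1<p<\infty$, in the case of type 1 and multiplicity 1. Peligrad \cite{pel2} then proved it on $H^2$ for actions of compact abelian groups with archimedean ordered dual, assuming that every nonzero spectral subspace is generated by a unitary of a central summand. He presented this as a step towards the reflexivity problem for Hardy algebras of flows. In these two theorems, suitable partial isometries in the algebra are supplied by the hypotheses. We construct them instead, and this leads to a characterization. We begin with some notation.

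Let $\M$ be a $\sigma$-finite von Neumann algebra and $\Phi$ a faithful normal conditional expectation onto a von Neumann subalgebra $\D$. A $\sigma$-weakly closed subalgebra $\A$ is {\it subdiagonal} \cite{arv} if $\A\cap\A^*=\D$, $\Phi$ is multiplicative on $\A$, and $\A+\A^*$ is $\sigma$-weakly dense in $\M$. We always assume that $\A$ is maximal with these properties, and put $\A_0=\A\cap\ker\Phi$. If $\Phi$ preserves a faithful normal tracial state, $\A$ is called {\it finite}, and maximality is automatic \cite{exe}. We write $P^\perp=I-P$, and $\Lat$ for the set of {\it invariant projections}, that is, projections $P\in\M$ with $P^\perp\A P=\{0\}$.

Fix a faithful normal state $\varphi=\varphi\circ\Phi$, which we take tracial when $\A$ is finite. Let $\sigma^\varphi$ be its modular group, $\M_\varphi$ its centralizer and $h_0$ its density in Haagerup's space $L^1(\M)$. For $1\le p<\infty$, let $[\,\cdot\,]_p$ denote closed linear span in $L^p=L^p(\M)$, and put
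$$H^p=[\A h_0^{1/p}]_p,\qquad H_0^p=[\A_0h_0^{1/p}]_p,\qquad H_0^\infty=\A_0 .$$
The exponent conjugate to $p$ is always $q$. Let $L_mx=mx$ and $R_mx=xm$. For $a\in\A$ we use the same symbols for the restrictions to $H^p$. The {\it right} and {\it left analytic Toeplitz algebras} on $H^p$ are $\mathcal R^p=\{R_a:a\in\A\}$ and $\mathcal L^p=\{L_a:a\in\A\}$. For a subspace $\mathcal S\subseteq\mathcal B(H^p)$, put
$$\beta_{\mathcal S}(T)=\sup\{\dist(Tx,\mathcal Sx):\|x\|_p\le1\},\qquad \beta(T)=\beta_{\mathcal R^p}(T).$$
Then $\mathcal S$ is {\it reflexive} if $\beta_{\mathcal S}(T)=0$ implies $T\in\mathcal S$, and {\it hereditarily reflexive} if all its weak operator closed subspaces are reflexive as well. It is {\it hyperreflexive with constant} $K$ if $\dist(T,\mathcal S)\le K\beta_{\mathcal S}(T)$ for all $T$.

We say that $\A$ is of {\it type 1} if
\begin{equation}\label{type1}
\bigcap_{n\ge1}[H^2\A_0^n]_2=\{0\}.
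\end{equation}
This is the condition of \cite[Proposition 2.1]{ji}, on which the results of \cite{ji,zj} about type 1 algebras rest. It implies that all left and all right invariant subspaces of $H^2$ are of Beurling type. Contrary to that proposition, the Beurling property on the right alone is strictly weaker, and it does not imply reflexivity (Example 3.9).

The following known facts will be used.

(F1) $\A$, $\A_0$ and $\D$ are $\sigma^\varphi$-invariant. We have $H^p=[h_0^{1/p}\A]_p$, $H^p_0=[h_0^{1/p}\A_0]_p$, and $\tr(yx)=0$ for $y\in H_0^q$, $x\in H^p$. The annihilator of $H_0^1$ in $\M$ is $\A$ (\cite{jos,ji12,ji14}).

(F2) If $\A$ is finite or of type 1, it has the {\it universal factorization property}: each invertible element of $\M$ equals $wa$ with $w$ unitary and $a,a^{-1}\in\A$ (\cite[Theorem 4.2.1]{arv}, \cite[Corollary 2.2]{ji}).

(F3) The commutant of $\mathcal L^p$ is $\mathcal R^p$ if $p=2$ (\cite{ji14}), or if $1\le p<\infty$ and $\A$ has the universal factorization property (\cite[Theorem 4.1]{ji} and the remark after it).

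(F4) If $\A$ is finite or of type 1, then for $h\in L^1$ and $\varepsilon>0$ there are $y\in L^q$ and $x\in H^p$ with $h=yx$, $[x\A]_p=H^p$ and $\|y\|_q\|x\|_p\le\|h\|_1+\varepsilon$. (Apply \cite[Theorem 3.1]{bx} to $|h|^{1/p}$ plus a small constant, or \cite[Theorem 2.3]{zj} to $|h|^{1/p}$.)

If $P\in\Lat$ commutes with $h_0$, then $P^\perp H^1P=\{0\}$, and so (F1) gives
\begin{equation}\label{corner}
P\M P^\perp\subseteq\A .
\end{equation}

In Section 2 we show that a finite subdiagonal algebra satisfies the Douglas--Rudin approximation theorem exactly when its invariant projections are central. Section 3 contains the main result, Theorem 3.4. It characterizes reflexivity of $\mathcal R^p$ by a condition on invariant projections, for a class which includes every finite and every type 1 subdiagonal algebra. As consequences, Ji's theorem holds for arbitrary multiplicity and also for $p=1$, and on a $\sigma$-finite algebra Peligrad's assumption on spectral subspaces is not needed for reflexivity. The problem for flows has a positive answer when the invariant state is tracial and a negative answer in general. In Section 4 we extend Davidson's distance estimate.

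\section{Inner operators in a finite subdiagonal algebra}

In this section $\A$ is finite and we write $\tau$ for $\varphi$. The center-valued trace of $m\in\M$ is denoted by $m^\natural$. An {\it inner operator} is a unitary belonging to $\A$. For a projection $P\in\M$, put
$$\epsilon(P)=\sup\{\|P^\perp aP\|_2:a\in\A,\ \|a\|\le1\}.$$

Let $\omega$ be a free ultrafilter on $\mathbb N$ and $\M^\omega$ the tracial ultrapower. Let $\A^\omega$ be the $\sigma$-weak closure of the algebra of elements represented by bounded sequences in $\A$. The expectation $\Phi^\omega$ onto $\D^\omega$ is multiplicative on $\A^\omega$, and hence $\A^\omega\cap(\A^\omega)^*=\D^\omega$. Applying (F2) termwise, every positive invertible element of $\M^\omega$ equals $a^*a$ with $a,a^{-1}\in\A^\omega$. By \cite[Theorem 1.1]{bl}, these properties imply that $\A^\omega$ is a finite subdiagonal algebra of $\M^\omega$. A projection $(P_n)\in\M^\omega$ is invariant for $\A^\omega$ if and only if $\lim_\omega\epsilon(P_n)=0$.

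The first lemma is an approximate form of the fact that invariant projections are totally ordered modulo the center (cf. Bhat and Kumar \cite{bk}).

\medskip
{\bf Lemma 2.1.} Let $P_n\in\M$ be projections such that $\epsilon(P_n)\to0$ and $P_n^\natural$ converges in $L^2$. Then $P_n$ converges in $L^2$ to an invariant projection.

\begin{proof}
Take any two subsequences $(e_n)$ and $(f_n)$. They define invariant projections $e,f$ for $\A^\omega$. By \eqref{corner} for $\A^\omega$, we have $f^\perp e\M^\omega e^\perp f=\{0\}$. For $b,c\in\M$, Dixmier's averaging theorem gives
$$\sup_{v\text{ unitary}}\|cvb\|_2^2=\sup_v\tau(c^*c\,vbb^*v^*)\ge\tau\big((c^*c)^\natural(bb^*)^\natural\big).$$
Take $c=f_n^\perp e_n$ and $b=e_n^\perp f_n$. With $s_n=(e_nf_n^\perp)^\natural$ and $t_n=(e_n^\perp f_n)^\natural$, we get $\lim_\omega\tau(s_nt_n)=0$. Now $s_n+t_n=((e_n-f_n)^2)^\natural$ and $s_n-t_n=e_n^\natural-f_n^\natural$. Thus
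$$\|e_n-f_n\|_2^4\le\tau((s_n+t_n)^2)=\|e_n^\natural-f_n^\natural\|_2^2+4\tau(s_nt_n)\longrightarrow0$$
along $\omega$. Hence $(P_n)$ is a Cauchy sequence. Its limit is a projection $P$ with $\epsilon(P)=0$.
\end{proof}

{\bf Lemma 2.2.} Suppose that all invariant projections are central. There is a nondecreasing function $\rho:(0,1]\to(0,\infty)$ with the following property. If $b,c\in\M$ are contractions and $\tau((c^*c)^\natural(bb^*)^\natural)\ge\theta$, then $\|cab\|_2\ge\rho(\theta)$ for some contraction $a\in\A$.

\begin{proof}
Let $2\rho(\theta)$ be the infimum of $\sup_a\|cab\|_2$ over all such pairs $b,c$, and suppose that it is zero. A minimizing sequence gives contractions $b,c\in\M^\omega$ with $c\A^\omega b=\{0\}$. Let $P=(P_n)$ be the join of the range projections of the elements of $\A^\omega b$, where the $P_n$ are projections. Then $P$ is invariant, $bb^*\le P$ and $c^*c\le P^\perp$. Applied termwise, $\natural$ is a positive map of $\M^\omega$ into its center. So for $t_n=P_n^\natural$ we have $\lim_\omega\tau(t_n(I-t_n))\ge\theta$.

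Pass to a subsequence with $\epsilon(P_n)\le2^{-n}$ and $\tau(t_n(I-t_n))\ge\theta/2$. Multiply $P_n$ by the spectral projection of $t_n$ for $[0,1-\theta/4]$. This does not increase $\epsilon(P_n)$, and now
$$t_n\le1-\theta/4,\qquad\tau(t_n)\ge\theta/4 .$$
Regard the center as an $L^\infty$ space and put $t=\limsup t_n$. By Fatou's lemma, $t$ satisfies the same two inequalities. For each $N$ there are central projections $z_n$, $n\ge N$, with sum $I$ and $\|(t_n-t)z_n\|\le1/N$. The projection $P_N'=\sum_{n\ge N}z_nP_n$ satisfies $\epsilon(P'_N)\le2^{1-N}$ and $\|(P_N')^\natural-t\|\le1/N$. By Lemma 2.1, there is an invariant projection with center-valued trace $t$. It is central, so $t$ is a projection. This contradicts the two inequalities.
\end{proof}

For $H^\infty(\mathbb T)$, assertion (2) below is due to Douglas and Rudin \cite{dr}. For matrix and operator valued functions, see \cite{bar,krt}. The idea of reaching an inner function by successive analytic corrections comes from Aleksandrov's work on the unit ball \cite{ale}.

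\medskip
{\bf Theorem 2.3.} For a finite subdiagonal algebra $\A$, the following are equivalent.

(1) Every invariant projection is central in $\M$.

(2) For all $m_1,\dots,m_n\in\M$ and $\varepsilon>0$, there is an inner operator $u$ such that $\dist(m_iu,\A)\le\varepsilon$ in operator norm for every $i$.

\begin{proof}
$(2)\Rightarrow(1)$. Let $P$ be invariant and $u$ inner. Then $uPu^*\le P$, so $uP=Pu$ by finiteness. Hence $\|P^\perp mP\|=\|P^\perp muP\|\le\dist(mu,\A)$. Thus $P^\perp\M P=\{0\}$.

$(1)\Rightarrow(2)$. Let $v\in\A$ with $\|v\|<1$, and let $\eta>0$. Put $D=I-v^*v$ and $D_*=I-vv^*$. We claim that there is $d\in\A$ with
\begin{equation}\label{step}
\|v\pm d\|<1,\qquad\dist(m_id,\A)\le\eta,\qquad\|d\|_2\ge\frac14\,\rho\Big(\frac{\tau(D)^2}{n+1}\Big).
\end{equation}
Let $S\in M_{n+1}(\M)$ have entries $S_{00}=D_*^{1/2}$, $S_{i0}=m_iD_*^{1/2}$ and $S_{ii}=\eta I$ for $1\le i\le n$, the others being zero. It is invertible, and $M_{n+1}(\A)$ is a finite subdiagonal algebra. By (F2) applied to $S^{-1}$, there is a unitary $W$ with $SW\in M_{n+1}(\A)$. Put $c_j=(SW)_{0j}=D_*^{1/2}W_{0j}\in\A$. Then $\sum_jc_jc_j^*=D_*$. Since $(SW)_{ij}=m_ic_j+\eta W_{ij}$, we have $\dist(m_ic_j,\A)\le\eta$.

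Choose a unitary $w$ with $b=wD^{1/2}\in\A$. We have $\sum_j(c_j^*c_j)^\natural=D^\natural=(bb^*)^\natural$. So for some $j$,
$$\tau\big((c_j^*c_j)^\natural(bb^*)^\natural\big)\ge\frac{\tau((D^\natural)^2)}{n+1}\ge\frac{\tau(D)^2}{n+1}.$$
Take $a$ from Lemma 2.2 and put $d=\frac14c_jab$. The last two conditions in \eqref{step} hold. For the first, note that $4d=D_*^{1/2}kD^{1/2}$ with $\|k\|\le1$, and that $D\le2(I-|v|)$ and $D_*\le2(I-|v^*|)$. For unit vectors $\xi,\zeta$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\langle(v\pm2d)\xi,\zeta\rangle|&\le\||v|^{1/2}\xi\|\,\||v^*|^{1/2}\zeta\|\\
&\quad+\|(I-|v|)^{1/2}\xi\|\,\|(I-|v^*|)^{1/2}\zeta\|\le1 .
\end{align*}
Thus $\|v\pm d\|\le(1+\|v\|)/2<1$, and the claim is proved.

Let $r_1,r_2,\dots$ be independent symmetric random signs. Put $v_0=0$ and $v_{k+1}=v_k+r_{k+1}d_k$, where $d_k$ depends only on $r_1,\dots,r_k$ and satisfies \eqref{step} for $v=v_k$ and $\eta=2^{-k-1}\varepsilon$. The increments are orthogonal as $L^2$-valued random variables, so $\sum_k\mathbb E\|d_k\|_2^2\le1$. Hence there is a choice of signs for which $\|d_k\|_2\to0$ and a subsequence of $(v_k)$ converges in $L^2$ to a contraction $u\in\A$. By \eqref{step}, $\tau(I-v_k^*v_k)\to0$, so $u$ is unitary. Finally $\dist(m_iv_k,\A)\le\varepsilon$ for all $k$, and the distance to $\A$ is $\sigma$-weakly lower semicontinuous.
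\end{proof}

We also need this result on a central summand whose unit may lie outside $\A$.

\medskip
{\bf Corollary 2.4.} Let $Z$ be a central projection of $\M$ such that every invariant projection $P\le Z$ is central. Then assertion (2) of Theorem 2.3 holds for $m_1,\dots,m_n\in Z\M$.

\begin{proof}
Consider the von Neumann subalgebras $\N\supseteq\D\cup Z\M$ whose trace preserving expectation $E_\N$ maps $\A$ into $\A$. For each of them, $\A\cap\N=E_\N(\A)$ is a finite subdiagonal algebra of $\N$. Along a decreasing chain, the expectations converge pointwise in $L^2$ to the expectation onto the intersection. So by Zorn's lemma there is a minimal such $\N$.

Let $P\in\N$ be invariant for $\A\cap\N$. Since $Za=ZE_\N(a)$ for $a\in\A$, the projection $ZP$ is invariant for $\A$ and is therefore central. Thus $\N\cap\{P\}'$ contains $\D\cup Z\M$. The expectation onto this algebra maps $a\in\A\cap\N$ to $a-PaP^\perp$, which belongs to $\A\cap\N$ by \eqref{corner}. By minimality, $P$ is central in $\N$. Now apply Theorem 2.3 to $\A\cap\N$.
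\end{proof}

\section{Reflexivity of analytic Toeplitz algebras}

Let $\A$ again be any maximal subdiagonal algebra. Let $Q$ and $G$ be the largest projections in $\M$ such that
$$\A_0Q=\{0\},\qquad (da-ad)G=0\quad(d\in\D,\ a\in\A).$$

{\bf Lemma 3.1.} (1) $Q$ and $G$ are invariant and commute with $h_0$. Moreover $Q\M Q\subseteq\D$, $Q$ is central in $\D$, and $\D$ commutes with $G\M G$.

(2) Let $Z\le Q^\perp$ be a central projection of $\M$ such that every invariant projection below $Z$ is central. Then $\A_0Z\M$ spans a $\sigma$-weakly dense subspace of $Z\M$.

\begin{proof}
(1) Both projections are fixed by $\sigma^\varphi$, by (F1). They are invariant because $\A_0\A\subseteq\A_0$ and $[d,a]b=[d,ab]-a[d,b]$. In particular they commute with $\D$. Since $H_0^1Q=\{0\}$, we have $Q\M\subseteq\A$, and so $Q\M Q\subseteq\D$. By definition $\D$ commutes with $\A G=G\A G$. Hence it commutes with $G\A^*G$ and with $G\M G$.

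(2) The closed span is a right ideal $P\M$, where $P\le Z$ is invariant. Then $Z-P$ is central and annihilates $\A_0$. So $Z-P\le Q$, and therefore $P=Z$.
\end{proof}

{\bf Definition 3.2.} We say that $\A$ has a {\it tracial corner} if $\varphi$ is a trace on $G\M G$.

\medskip
Every finite subdiagonal algebra has a tracial corner. If $\D$ has no abelian direct summand, then $G=0$ by Lemma 3.1, and $\A$ again has a tracial corner. We shall see that the same holds for type 1 algebras.

For $T\in\mathcal B(H^p)$ and $a\in\A$, put $\delta_T(a)=TL_a-L_aT$.

\medskip
{\bf Lemma 3.3.} Let $1\le p<\infty$ and $T\in\mathcal B(H^p)$.

(1) $\|\delta_T(d)\|\le8\beta(T)\|d\|$ for $d\in\D$. If $e\in\D$ is a projection, then $\|L_{e^\perp}TL_e\|\le\beta(T)$, and $\|\delta_T(c)\|\le4\beta(T)\|c\|$ for $c\in e\A e^\perp$.

(2) Let $u\in\A$ be unitary, $c\in\A$ a contraction, $x\in H^p$ a unit vector and $y\in L^q$. Then
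$$|\tr(y\,\delta_T(c)x)|\le12\beta(T)\|y\|_q+8\|T\|\big(\dist(yu,H_0^q)+\dist(ycu,H_0^q)\big).$$

\begin{proof}
(1) If $f\in\A$ is idempotent, then $fH^p$ is a closed right invariant subspace. So $\|L_{I-f}TL_f\|\le\|f\|\|I-f\|\beta(T)$, and hence $\|\delta_T(f)\|\le2\|f\|\|I-f\|\beta(T)$. For a contraction $c\in e\A e^\perp$, take $f=e\pm c$, for which $\|f\|,\|I-f\|\le\sqrt2$. For $d\in\D$, use that a self-adjoint contraction lies in the closed convex hull of the symmetries $2e-I$.

(2) For $|\lambda|<1$, the element $b_\lambda=u-\lambda c\in\A$ is invertible in $\M$. So $b_\lambda H^p$ is a closed right invariant subspace containing $b_\lambda x$. The function
$$\lambda\longmapsto b_\lambda^{-1}T(b_\lambda x)+H^p\in L^p/H^p$$
is analytic, and its norm is at most $3\beta(T)$ when $|\lambda|=\frac12$. Its derivative at $0$ is the class of $-u^*\xi_c$, where $\xi_c=T(cx)-cu^*T(ux)$. By Cauchy's estimate, $\dist(\xi_c,uH^p)\le6\beta(T)$. Also $\|\xi_c\|_p\le2\|T\|$ and $\beta(T)\le\|T\|$. Thus for each $\varepsilon>0$ we can write $\xi_c=u\eta+\zeta$ with $\eta\in H^p$, $\|\zeta\|_p\le6\beta(T)+\varepsilon$ and $\|\eta\|_p\le8\|T\|+\varepsilon$. It follows that
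$$|\tr(y\xi_c)|\le6\beta(T)\|y\|_q+8\|T\|\dist(yu,H_0^q).$$
Since $\delta_T(c)x=\xi_c-c\xi_I$, it remains to use this estimate for the pairs $(y,c)$ and $(yc,I)$.
\end{proof}

We can now prove the main theorem.

\medskip
{\bf Theorem 3.4.} Let $\A$ be a maximal subdiagonal algebra with a tracial corner. Suppose that $p=2$, or that $1\le p<\infty$ and $\A$ has the universal factorization property. The following are equivalent.

(1) $\mathcal R^p$ is reflexive.

(2) $\A_0P\M P^\perp=\{0\}$ for every invariant projection $P\le G$.

(3) $PQ^\perp$ is central in $\M$ for every invariant projection $P\le G$.

\noindent If $\A$ is finite or of type 1, they are also equivalent to

(4) $\mathcal R^p$ is hereditarily reflexive.

\begin{proof}
Put $\N=\M_\varphi\cap(\D\cap\M_\varphi)'$, and let $E:\M\to\N$ be the $\varphi$-preserving expectation. It is obtained by averaging first over $\sigma^\varphi$ and then over the unitaries of $\D\cap\M_\varphi$. So it maps $\A_0$ and $\D$ into themselves and commutes with $\Phi$. Hence $\B=\A\cap\N$ is a finite subdiagonal algebra of $\N$, and its diagonal $\D\cap\N$ is central in $\N$. Since $G\in\M_\varphi$ and the corner is tracial, $G\M G\subseteq\M_\varphi$. By Lemma 3.1, $G\M G\subseteq\N$.

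$(1)\Rightarrow(2)$. We use the contractive bimodule extensions of $\Phi$ and $E$ to $L^p$, given by $\Phi(mh_0^{1/p})=\Phi(m)h_0^{1/p}$ and similarly for $E$ (\cite[Section 2]{jx}). Let $P\le G$ be invariant. It commutes with $h_0$, so \eqref{corner} applies. Let $x\in H^p$, let $\ell\le P$ be the left support of $xP=PxP$, and put $f=P-\ell\in\N$. We claim that $f\Phi(x)=0$.

Identify $E(L^p)$ with the tracial space $L^p(\N,\varphi)$. Then $x_1=E(x)$ lies in the Hardy space of $\B$, and $x_1P=Px_1P$, $fx_1P=0$. For $s>0$, let $e\in\D\cap\N$ be the spectral projection of $|\Phi(x_1)|$ for $[s,\infty)$. Put $x_2=ex_1+e^\perp$. Jensen's inequality for the Fuglede--Kadison determinant \cite{bl2,bx} gives $\det x_2\ge\det\Phi(x_2)>0$. So $x_2$ is injective. Thus $x_1Pe=x_2Pe$ has right support $Pe$, while its left support is dominated by $Pe$. Since $\N$ is finite, the left support equals $Pe$. Hence $fe=0$. Letting $s\to0$, we get $f\Phi(x_1)=0$. For $d\in\D$ we have $fd\in G\M G$, so $fd=fE(d)$. Therefore $f\Phi(x)=fE(\Phi(x))=f\Phi(x_1)=0$, as claimed.

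Now let $m\in P\M P^\perp$ and define $T\in\mathcal B(H^p)$ by $Tx=\Phi(x)m$. Since $P$ commutes with $\Phi(x)$, the claim gives
$$Tx\in\ell L^pP^\perp=[xP\M P^\perp]_p\subseteq[x\A]_p .$$
So $T\in\mathcal R^p$ by (1). For $a\in\A_0$ it follows that $ah_0^{1/p}m=aT(h_0^{1/p})=T(ah_0^{1/p})=0$. As $m$ varies, we obtain $aPL^pP^\perp=\{0\}$, which gives (2).

$(2)\Rightarrow(3)$. Put $Z=PQ^\perp$, so that $Z^\perp=P^\perp+PQ$. By (2) and the definition of $Q$, $Z\M P^\perp=\{0\}$. Also $Z\M PQ=\{0\}$, because $Q$ commutes with $G\M G$. Thus $Z\M Z^\perp=\{0\}$, and $Z$ is central.

$(3)\Rightarrow(1)$. The projection $Z=GQ^\perp$ is central, and so is every invariant projection below it. Let $\beta(T)=0$, let $c\in\A$ be a contraction, let $x\in H^p$ be a unit vector, and put $\xi=\delta_T(c)x$. By (F3) it suffices to prove $\xi=0$.

We first show that $\xi=Z\xi$, by a familiar argument with idempotents (cf. \cite{bre}). Let $e\in\D$ be a projection and $b\in e\A e^\perp$. By Lemma 3.3(1), the derivation $\delta_T$ vanishes at $b$ and at $bc=b(e^\perp ce)+bce^\perp$. Hence $b\xi=0$. Since $[e,a]=eae^\perp-e^\perp ae$, we get $[e,a]\xi=0$ for all $a\in\A$. So $\xi=G\xi$. Next, $\delta_T$ vanishes at $Q$ and at $Qc=QcQ+QcQ^\perp$. So $Q\xi=0$.

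Now let $m\in Z\M$ and $a\in\A_0$. Put $y=h_0^{1/q}am$, where $h_0^{1/q}=I$ if $p=1$. We have $Z\N=Z\M$ and $Z\B=Z\A$, so Corollary 2.4 applies to $\B$ and $Z$. It gives unitaries $u\in\A$ for which $\dist(mu,\A)$ and $\dist(mcu,\A)$ are arbitrarily small. The same is then true of $\dist(yu,H_0^q)$ and $\dist(ycu,H_0^q)$. By Lemma 3.3(2), $\tr(am\xi h_0^{1/q})=0$. Lemma 3.1(2) now shows that $Z\xi h_0^{1/q}=0$. Hence $\xi=0$.

$(1)\Leftrightarrow(4)$. Only $(1)\Rightarrow(4)$ needs proof, and we argue as in \cite{ls}. Let $\mathcal S\subseteq\mathcal R^p$ be weak operator closed. Then $\mathfrak S=\{s\in\A:R_s\in\mathcal S\}$ is $\sigma$-weakly closed. Let $h\in L^1$ annihilate $\mathfrak S$, and write $h=yx$ as in (F4). Then $y$ annihilates $\mathcal Sx$, so $|\tr(ha)|\le(\|h\|_1+\varepsilon)\beta_{\mathcal S}(R_a)$ for $a\in\A$. By duality,
\begin{equation}\label{her}
\dist(a,\mathfrak S)\le\beta_{\mathcal S}(R_a).
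\end{equation}
If $\beta_{\mathcal S}(T)=0$, then $T=R_a$ by (1), and $a\in\mathfrak S$ by \eqref{her}.
\end{proof}

{\bf Corollary 3.5.} If $\A$ is finite and all invariant projections are central, then $\mathcal R^p$ is hereditarily reflexive for $1\le p<\infty$. This applies to every weak$^*$ Dirichlet algebra. If $\A$ is finite and $\D=\mathbb CI$, then centrality of the invariant projections is also necessary for reflexivity.

\begin{proof}
Use condition (3). When $\D=\mathbb CI$, we have $G=I$, and $Q=0$ unless $\M=\mathbb CI$.
\end{proof}

We turn to flows. Let $\alpha$ be a $\sigma$-weakly continuous one-parameter automorphism group of $\M$ which preserves a faithful normal state $\varphi$. The algebra $H^\infty(\alpha)$ of elements with Arveson spectrum in $[0,\infty)$ is a maximal subdiagonal algebra with respect to the $\varphi$-preserving expectation onto the fixed point algebra \cite{kt}. We call $\alpha$ {\it almost periodic} if its eigenoperators span a $\sigma$-weakly dense subspace. This covers the actions of compact abelian groups with archimedean ordered dual.

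\medskip
{\bf Theorem 3.6.} If $\A=H^\infty(\alpha)$ has a tracial corner, then it satisfies condition (2) of Theorem 3.4. The corner is tracial whenever $\alpha$ is almost periodic or $\varphi$ is a trace. In particular, $\mathcal R^2$ is reflexive in the first case, and $\mathcal R^p$ is hereditarily reflexive for $1\le p<\infty$ in the second.

\begin{proof}
The projection $G$ is fixed by $\alpha$. By Lemma 3.1, the fixed points of $\alpha$ in $\M_G=G\M G$ are central in $\M_G$.

Suppose that the corner is tracial. We first show that every invariant projection below $G$ is central in $\M_G$. If $P,P'$ are two such projections, then \eqref{corner} gives $(G-P')P\M_G(G-P)P'=\{0\}$. So there is a central projection $z$ of $\M_G$ with $P\vee P'=zP'+(G-z)P$. Let $\natural$ be the center-valued trace of $\M_G$, and let $0<s<1$. The invariant projections $P\le G$ with $P^\natural\le sG$ are thus closed under joins. The largest of them is fixed by $\alpha$. So it is central in $\M_G$, and hence zero. Cutting an arbitrary invariant $P\le G$ by spectral projections of $P^\natural$, we see that $P^\natural$ is a projection. Thus $P=P^\natural$.

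Consequently $P\M P^\perp$ is contained in $X=G\M G^\perp\subseteq\A$, and it suffices to show that $\A_0X=\{0\}$. For $s>0$, let $S_s$ be the space of elements of $\M_G$ with spectrum in $[s,\infty)$. The join of their left supports and the join of their right supports are fixed by $\alpha$. So both are central in $\M_G$, and they are the same projection $e_s$. It follows that $e_sX$ lies in the $\sigma$-weakly closed span of $S_se_sX$. By iteration, its elements have spectrum in $[ns,\infty)$ for every $n$. Hence $e_sX=\{0\}$, and $X=fX$ for $f=G-\bigvee_se_s$. The flow on $f\M_G$ has no nonzero spectrum, so $\A_0f\subseteq\A_0\cap\D=\{0\}$. This proves (2).

Finally, let $\alpha$ be almost periodic. If $w\in\M_G$ is an eigenoperator, then $w^*w$ and $ww^*$ are central in $\M_G$. So $(w^*w)^2=(ww^*)(w^*w)=(ww^*)^2$, and $w$ is normal. Distinct eigenspaces are orthogonal for $\varphi$. Hence $\varphi(m^*m)=\varphi(mm^*)$ on a $\sigma$-weakly dense $*$-subalgebra of $\M_G$, and the corner is tracial.
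\end{proof}

{\bf Lemma 3.7.} A type 1 subdiagonal algebra equals $H^\infty(\alpha)$ for a $2\pi$-periodic flow $\alpha$ preserving $\varphi$. Let $\mathcal E_n=\{m:\alpha_t(m)=e^{int}m\}$. The flow can be chosen so that, for $n\ge1$, $\mathcal E_n$ is the $\sigma$-weakly closed span of the products of $n$ elements of $\mathcal E_1$.

\begin{proof}
By \cite[Proposition 2.3 and Theorem 2.5]{ji}, $\A$ is generated by $\D$ and partial isometries $U_i\in\A_0$ with $U_i\D U_j^*\cup U_i^*\D U_j\subseteq\D$. Give the elements of $\D$ degree $0$, the $U_i$ degree $1$ and the $U_i^*$ degree $-1$. Let $\mathcal P_n$ be the span of the words of degree $n$. By the relations, $\mathcal P_0=\D$, and for $n\ge1$ the space $\mathcal P_n$ is spanned by products of $n$ elements of $\mathcal P_1\subseteq\A_0$. So the spaces $\mathcal P_nh_0^{1/2}$, $n\in\mathbb Z$, are mutually orthogonal, and their span is dense in $L^2$. The unitaries acting as $e^{int}$ on $\mathcal P_nh_0^{1/2}$ implement a flow on $\M$. Taking Fourier coefficients shows that $\mathcal E_n$ is the $\sigma$-weak closure of $\mathcal P_n$. By Fej\'er's theorem, $\A=H^\infty(\alpha)$.
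\end{proof}

Theorems 3.4 and 3.6, Lemma 3.7 and (F2) now give the following.

\medskip
{\bf Corollary 3.8.} Let $\A$ be a type 1 subdiagonal algebra of arbitrary multiplicity. Then $\mathcal R^p$ is hereditarily reflexive for $1\le p<\infty$.

\medskip
The next two examples show how reflexivity can fail.

\medskip
{\bf Example 3.9.} In $\M=M_2(L^\infty(\mathbb T))$, consider the finite subdiagonal algebra
$$\A=\begin{pmatrix}H^\infty(\mathbb T)&L^\infty(\mathbb T)\\0&L^\infty(\mathbb T)\end{pmatrix},\qquad\D=\mathbb C\oplus L^\infty(\mathbb T).$$
Here $G=e_{11}$ and $Q=0$. So $\mathcal R^p$ is not reflexive for any $1\le p<\infty$. Explicitly, $Tx=(\int_{\mathbb T}x_{11})e_{12}$ satisfies $\beta(T)=0$ and $T\notin\mathcal R^p$. For $\A^*$ we have $G=Q=e_{22}$, so the left algebra $\mathcal L^p$ of $\A$ is hereditarily reflexive.

The intersection in \eqref{type1} is $L^2(\mathbb T)e_{12}$, and $e_{12}\A_0=\{0\}$. So no nonzero subspace $\mathfrak M\subseteq H^2$ satisfies $\mathfrak M=[\mathfrak M\A_0]_2$. By the decomposition recalled in \cite[Section 2]{ji}, every right invariant subspace of $H^2$ is of Beurling type. Moreover $H_0^2=ze_{11}H^2$. Thus type 1 has to be read as \eqref{type1} in \cite[Theorem 4.3]{ji}.

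\medskip
{\bf Example 3.10.} Let $\M\ne\mathbb CI$ have a faithful normal state $\varphi$ with $\M_\varphi=\mathbb CI$ (see \cite{ht}). Let $\A=H^\infty(\sigma^\varphi)$. Then $H^2$ lies in the spectral subspace for $[1,\infty)$ of the modular operator $\Delta$. We show that $\mathcal R^2$ is not reflexive.

Let $x\in H^2\setminus H_0^2$, and choose a unit vector $w\in[x\A]_2\ominus[x\A_0]_2$. Then $\tr(w^*wa)=0$ for $a\in\A_0$. So $w^*w=h_0$, and $w=uh_0^{1/2}$ for an isometry $u\in\M$. We have
$$\|\Delta^{1/2}w\|_2^2=\varphi(uu^*)\le1=\|w\|_2^2 .$$
Since $w\in H^2$, this forces $\Delta w=w$. So $u$ is scalar and $[x\A]_2=H^2$. Therefore the orthogonal projection $T$ onto $\mathbb Ch_0^{1/2}$ satisfies $\beta(T)=0$. It is not in $\mathcal R^2$, because it fixes $h_0^{1/2}$ and is not the identity.

\section{Hyperreflexivity of analytic Toeplitz algebras}

In this section $p=2$, and $F$ is the orthogonal projection of $L^2$ onto $H^2$. As in Davidson's proof \cite{dav}, we attach a symbol to $T\in\mathcal B(H^2)$ by a limiting process and then use a Nehari estimate. The latter comes from (F4). If $h=yx\in H_0^1$ is factored as there, then $y$ annihilates $[x\A]_2=H^2$. So $\tr(hm)=\tr(y(xm-Tx))$ for $m\in\M$, and $\dist(m,\A)\le\|R_m|_{H^2}-T\|$. Hence, if $\A$ is finite or of type 1,
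\begin{equation}\label{neh}
\dist(T,\mathcal R^2)\le2\|R_m|_{H^2}-T\|\qquad(m\in\M).
\end{equation}

{\bf Lemma 4.1.} Let $\A$ be of type 1, or finite with all invariant projections central. Then $\|\delta_T(a)\|\le29\beta(T)\|a\|$ for $a\in\A_0$, and $\|\delta_T(a)\|\le66\beta(T)\|a\|$ for $a\in\A$.

\begin{proof}
The second estimate follows from the first and Lemma 3.3(1), on writing $a=\Phi(a)+(a-\Phi(a))$. Let $a\in\A_0$ be a contraction.

In the finite case, $Q$ is central and $a=Q^\perp a$. So $\|L_Q\delta_T(a)\|\le\beta(T)$. By Lemma 3.1(2), the finite sums $y=\sum a_im_i$ with $a_i\in\A_0$ and $m_i\in Q^\perp\M$ are dense in $Q^\perp L^2(\M,\varphi)$. Apply Theorem 2.3 to the elements $m_i$ and $m_ia$, and then Lemma 3.3(2). This gives $\|L_{Q^\perp}\delta_T(a)\|\le12\beta(T)$.

In the type 1 case, let $\mathcal C$ be a maximal abelian $*$-subalgebra of $\D$. For a symmetry $s=2e-I\in\mathcal C$, we have $a-sas=2(eae^\perp+e^\perp ae)$. So $\|\delta_T(a-sas)\|\le16\beta(T)$. By the Markov--Kakutani theorem, the $\sigma$-weakly closed convex hull of the elements $sas$ contains some $c\in\A_0\cap\mathcal C'$. Since $\delta_T$ is $\sigma$-weakly continuous, $\|\delta_T(a-c)\|\le16\beta(T)$.

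If $v\in\mathcal E_n\cap\mathcal C'$ is a partial isometry, then $v^*v$ and $vv^*$ lie in $\mathcal C$. They commute with $v$ and are therefore equal. Take a maximal family of nonzero partial isometries in $\bigcup_{n\ge1}(\mathcal E_n\cap\mathcal C')$ with orthogonal supports. Let $V$ be its sum and $e=V^*V=VV^*\in\mathcal C$. By maximality and polar decomposition, all Fourier coefficients of $ce^\perp$ vanish. So $c=ece$, and $\|L_{e^\perp}\delta_T(c)\|\le\beta(T)$.

The operator $u=V+e^\perp\in\A$ is unitary, and $V^k$ has spectrum in $[k,\infty)$. The spaces $h_0^{1/2}\mathcal E_n$, $n\in\mathbb Z$, span a dense subspace of $L^2$. Hence $\dist(yu^k,H_0^2)\to0$ for every $y\in L^2e$. Lemma 3.3(2), applied with $u^k$, gives $\|L_e\delta_T(c)\|\le12\beta(T)$. Adding the three estimates completes the proof.
\end{proof}

We use the following theorem of Christensen \cite[Section 5]{ch2}. There is an absolute constant $K_0$ such that, for a von Neumann algebra $\N$ with a cyclic vector and any bounded operator $X$,
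$$\dist(X,\N')\le K_0\sup\{\|e^\perp Xe\|:e\in\N\text{ a projection}\}.$$

{\bf Theorem 4.2.} Suppose that $\A$ is finite with all invariant projections central, or that $\A$ is of type 1 and $\A_0$ contains a unitary. Then $\mathcal R^2$ is hyperreflexive with constant $132(1+K_0)$.

\begin{proof}
There is a net of unitaries $u_i\in\A$ with $\dist(u_ix,H^2)\to0$ for every $x\in L^2$. In the first case, apply Theorem 2.3 to $\A^*$ and take adjoints. In the second case, take the powers of the given unitary and use Lemma 3.7. Let $X$ be a weak operator cluster point of $L_{u_i}^*TFL_{u_i}$ in $\mathcal B(L^2)$. By Lemma 4.1, $\|X|_{H^2}-T\|\le66\beta(T)$.

Let $e\in\M$ be a projection, $x=ex\in L^2$ a unit vector, and $x_i=F(u_ix)$. Let $r>1$ and $k=e+re^\perp$. By (F2), $ku_i^*=w_ig_i$ with $w_i$ unitary and $g_i,g_i^{-1}\in\A$. Then $g_i^{-1}=u_ik^{-1}w_i$ is a contraction, and $\|g_ix_i\|_2=\|ku_i^*x_i\|_2\to\|kx\|_2=1$. We have
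$$e^\perp u_i^*Tx_i=e^\perp u_i^*\,\delta_T(g_i^{-1})(g_ix_i)+r^{-1}e^\perp w_iT(g_ix_i).$$
So $\|e^\perp Xx\|_2\le66\beta(T)+\|T\|/r$. Letting $r\to\infty$ gives $\|L_{e^\perp}XL_e\|\le66\beta(T)$. By Christensen's theorem for $L(\M)$, there is $m\in\M$ with $\|X-R_m\|\le66K_0\beta(T)$. Now use \eqref{neh}.
\end{proof}

Theorem 4.2 applies to all weak$^*$ Dirichlet algebras and to all non-self-adjoint crossed products $\D\rtimes\mathbb Z_+$. With Corollary 3.5, it shows that reflexivity and hyperreflexivity of $\mathcal R^2$ are equivalent when $\A$ is finite and $\D=\mathbb CI$. For a general type 1 algebra, hyperreflexivity reduces to a property of the diagonal.

\medskip
{\bf Theorem 4.3.} Let $\A$ be of type 1. Suppose that the commutant of $L(\D)$ in $\mathcal B(H^2)$ is hyperreflexive with constant $\kappa$. Then $\mathcal R^2$ is hyperreflexive with constant $59(1+\kappa)$.

\begin{proof}
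By the hypothesis and Lemma 3.3(1), any $T$ is within $\kappa\beta(T)$ of an operator $T'$ commuting with $L(\D)$, and $\beta(T')\le(1+\kappa)\beta(T)$. So it suffices to prove $\dist(T,\mathcal R^2)\le58\beta(T)$ when $T$ commutes with $L(\D)$. We identify $\M$ with $L(\M)$ and take commutants in $\mathcal B(L^2)$.

By Lemma 3.7, $Q$ is the projection onto the common kernel of $\mathcal E_1$. So a maximal family of nonzero partial isometries $v_j\in\mathcal E_1$ with orthogonal initial projections satisfies $\sum_jv_j^*v_j=Q^\perp$. Define a unital completely positive map on $\D'$ by
$$\Psi(Y)=QY+\sum_jv_j^*Yv_j .$$
For $w\in\mathcal E_1$ we have $wv_j^*\in\D$, and hence
\begin{equation}\label{psi}
w\Psi(Y)=Yw\quad(w\in\mathcal E_1),\qquad Q\Psi(Y)=QY .
\end{equation}
For $d\in\D$, these relations show that $[\Psi(Y),d]$ is annihilated on the left by $\mathcal E_1$ and by $Q$. So $\Psi$ maps $\D'$ into $\D'$.

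Put $X=TF\in\D'$, fix $n\ge1$, and let $Y=(\Psi^n(X)-X)F\in\D'$. Let $\mathcal W=\mathcal E_n\cup\bigcup_{0\le k<n}Q\mathcal E_k$. Iterating \eqref{psi}, we get $w\Psi^n(X)=Xw$ for all $w\in\mathcal W$. Thus $wY=\delta_T(w)F$, and $\|wY\|\le29\beta(T)\|w\|$ by Lemma 4.1.

Suppose that $\mathcal Wf=\{0\}$ for a projection $f\in\D$. Then $\mathcal E_1\mathcal E_{n-1}f=\{0\}$, so $\mathcal E_{n-1}f=Q\mathcal E_{n-1}f=\{0\}$. Continuing in this way gives $f=0$. By polar decomposition and maximality, there are therefore partial isometries $w_j\in\mathcal W$ whose initial projections $e_j\in\D$ are orthogonal with sum $I$. Since $Y$ commutes with them,
$$\|Y\|=\sup_j\|e_jY\|=\sup_j\|w_jY\|\le29\beta(T).$$

Let $X_\infty$ be a $\sigma$-weak cluster point of the Ces\`aro means of $\Psi^n(X)$. Then $\|X_\infty|_{H^2}-T\|\le29\beta(T)$. Since $\Psi$ is normal, it fixes $X_\infty$ and $X_\infty^*$. By \eqref{psi}, $X_\infty$ commutes with $\D$, $\mathcal E_1$ and $\mathcal E_1^*$, and hence with $\M$. So $X_\infty=R_m$ for some $m\in\M$, and \eqref{neh} finishes the proof.
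\end{proof}

If $\D$ is injective, one can take $\kappa=4$ \cite{ch1}. The recent preprint \cite{oai} on Kadison's similarity problem obtains a single hyperreflexivity constant for all von Neumann algebras. Granting that result, which is not used elsewhere in this paper, Theorem 4.3 gives one absolute constant for all type 1 subdiagonal algebras.

The estimates pass to subspaces by the argument of Kraus and Larson \cite{kl}.

\medskip
{\bf Corollary 4.4.} Under the hypotheses of Theorem 4.2 or Theorem 4.3, let $K$ be the constant obtained there. Then every weak operator closed subspace $\mathcal S\subseteq\mathcal R^2$ is hyperreflexive with constant $2K+1$.

\begin{proof}
Since $\beta(T)\le\beta_{\mathcal S}(T)$, there is $a\in\A$ with $\|T-R_a\|\le K\beta_{\mathcal S}(T)$. Then $\beta_{\mathcal S}(R_a)\le(K+1)\beta_{\mathcal S}(T)$, and we apply \eqref{her}.
\end{proof}

Two questions are left open. Which condition characterizes reflexivity when the corner is not tracial, as in Example 3.10? Do the distance estimates of this section hold on $H^p$ for $p\ne2$?

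\end{document}
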